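# Two-step loss of coherence in a twinned vortex lattice in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stacked triangular array of Josephson junctions in a magnetic field, with random twin planes parallel to the field. For strong twin disorder we prove that coherence along the field survives without coherence across the twins, in a temperature range that does not shrink with the sample size $L$. In this range a phase twist along the field costs a free energy of order at least $L^{1-\kappa}$, with $\kappa$ as small as desired, while the cost of a twist across the twins tends to zero. For bounded critical currents we prove this at half a flux quantum per plaquette, and obtain $T_i<T_p<\infty$. If the critical currents have an exponential tail, the intermediate regime exists at every field.

---

Clean YBaCuO crystals lose their coherence along the field when the vortex lattice melts. In twinned crystals this coherence persists up to a temperature $T_p$ above the temperature $T_i$ at which in-plane dissipation begins [1]. Jagla and Balseiro reproduced both behaviors by simulating a disordered array of $18^3$ sites [2]. Whether the splitting is a property of the infinite system is a different question. Both Ref. [2] and flux transformer experiments [3] concluded that the interval $T_p-T_i$ closes as the sample is made thicker, and larger simulations of clean arrays found no intermediate phase [4].

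There are theoretical reasons to expect a different outcome for random planar defects. Elastic theory predicts a planar glass of vortices [5]. At zero field, Mohan *et al.* and Pekker *et al.* argued that rare strong slabs, separated by rare weak ones, produce a phase that is stiff only along the layers [6], and simulations support this [7]. These arguments are not proofs, and those of Ref. [6] rest on the Kosterlitz–Thouless phase of each slab. The existence of that phase is a theorem for unfrustrated couplings [8], but the correlation inequalities that carry it over to a coupled stack [9] fail in a field. We know of no proof of the splitting in a frustrated array.

In this paper we give one. We take the rare-slab picture from Ref. [6], but use slabs of thickness $\ln L$, which no vortex line crosses. The main tool is an infrared bound for nonlinear observables, valid at any field, which turns this topological property into rigidity along the field.

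The sites of the array are $(j,y,z)$, where $j=2x$ is taken modulo $2L$, $y$ and $z$ are taken modulo an even number $L$, and $j\equiv y \pmod 2$. Each site is joined to $(j\pm2,y,z)$, $(j\pm1,y\pm1,z)$ and $(j,y,z\pm1)$. We call a set of constant $z$ a *layer* and a set of constant $j$ a *sheet*. The energy is

$$H=-\sum_{\langle ii'\rangle}J_{u(ii')}\cos(\varphi_i-\varphi_{i'}-A_{ii'}),\tag{1}$$

where $u(ii')\in\frac12\mathbb Z$ is the $j$ coordinate of the midpoint of the junction. The $J_u>0$ are independent and identically distributed, which is the twin disorder of Ref. [2]. The field is along $z$ (the $c$ axis), so $A$ is independent of $z$ and vanishes on vertical junctions. For flux $f=1/2$ per triangle we take $A=\pi$ on all in-plane junctions. At this field the clean array has a first order transition according to simulations [10].

A twist $t$ is added to $A$ on the junctions crossing a plane. We write $F_c(t)$ and $F_\perp(t)$ for $-\ln[Z(t)/Z(0)]$ when that plane is normal to $z$ and to $x$, respectively.

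**Theorem.** *Fix $0<p\le1/2$ and $0<\kappa<1$. There are an absolute constant $\eta>0$ and a constant $K=K(p,\kappa)$ with the following property. Suppose that ${\rm Prob}(J\le J_0)\ge p$ and that one of these conditions holds:*

*(a) $f=1/2$, $J\le1$, and ${\rm Prob}(J\ge1-\eta)\ge p$;*

*(b) the field is arbitrary, and ${\rm Prob}(\Lambda\le J\le2\Lambda)\ge e^{-\Lambda}$ for all large $\Lambda$.*

*Then almost surely, for all large $L$ and all $|t|\le\pi$,*

$$|F_\perp(t)|\le L^{-1/\kappa}\qquad\text{for } T\ge KJ_0,\tag{2}$$

$$F_c(t)\ge t^2L^{1-\kappa}-L^{-1/\kappa}\qquad\text{for } KJ_0\le T\le 1/K.\tag{3}$$

*In case (a), both $F_c$ and $F_\perp$ are exponentially small in $L$ for $T\ge256$.*

Let $T_i$ be the supremum of the temperatures at which $F_\perp$ does not tend to zero, and $T_p$ the supremum of those at which $F_c(\pi)$ diverges. In case (a), with $J_0<K^{-2}$, we obtain

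$$T_i\le KJ_0<1/K\le T_p\le256 .$$

The couplings may be bounded away from zero. For example, they may take the values $J_0$ and $1$ with equal probability. Case (b) includes the field $f=1/6$ of Ref. [2].

We begin the proof by selecting the rare regions. Below, $C$ and $c$ denote positive constants independent of $L$ and $T$. Put

$$n=\lceil\lambda\ln L\rceil,\qquad \lambda=\frac{\kappa}{100\,[1+\ln(1/p)]}.$$

A *weak slab* centered at $u_0\in\mathbb Z+\frac12$ has $J_u\le J_0$ for $|u-u_0|\le2n+3$. In case (a), a *strong slab* consists of $7n$ consecutive sheets within which all $J_u\ge1-\eta$. In case (b), it consists of three couplings $J_j,J_{j+1/2},J_{j+1}\in[n,2n]$.

Divide the $x$ axis into at least $cL/n$ disjoint segments, each just long enough to hold the sequence weak, strong, weak. A segment holds this sequence with probability at least $p^{40n}e^{-3n}\ge cL^{-\kappa/2}$, independently of the others. By the Chernoff bound and the Borel–Cantelli lemma, almost surely the number $M$ of such segments satisfies

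$$M\ge2\pi^2L^{1-\kappa}\tag{4}$$

for all large $L$. In each of them we remove the junctions that cross the centers of the two weak slabs. The array then falls into independent *blocks* with free boundaries in $x$. We call *active* the $M$ blocks that lie inside these segments.

**Lemma 1.** *If $K$ is large and $T\ge KJ_0$, the removal changes $F_c(t)$ and $F_\perp(t)$ by at most $L^{-1/\kappa}$.*

*Proof.* Multiply the removed couplings by $s\in[0,1]$. Then $\partial_s\ln Z(t)$ is a sum of at most $CL^3$ terms $(J/T)\langle\cos(\varphi_i-\varphi_{i'}-A_{ii'})\rangle$. Each of these junctions is the center of a ball of radius $n$ that contains only weak junctions.

A site in the ball has eight neighbors, so its conditional density is at least $e^{-16J_0/T}$ times the uniform one. Changing a neighbor therefore changes its law by at most $16J_0/T$ in total variation. Dobrushin's comparison theorem [11] applies with constant $\alpha=128J_0/T\le 1/2$. It states that the expectation at the center depends on the boundary condition of the ball by at most $C\alpha^n$.

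Inside the ball a twist is a gauge transformation, which only changes that boundary condition. Hence $|\partial_s\ln[Z(t)/Z(0)]|\le CL^3(128/K)^n$, which is below $L^{-1/\kappa}$ for large $K$. ∎

After the removal, a twist across the twins can be gauged away, and Eq. (2) follows. For $J\le1$ and $T\ge256$, the same argument applied to all junctions, with balls of radius $L/8$, proves the last statement of the theorem.

We now turn to the twist along the field in a single block. Write the configuration of a layer as $S=(S_i)$, with $S_i=(\cos\varphi_i,\sin\varphi_i)$. For $X_i\in\mathbb R^2$ define $\|X\|^2=\sum_i(J_i/T)|X_i|^2$, where $J_i$ is the vertical coupling at $i$. Up to a constant, the transfer operator has kernel

$$\mathcal T(S,S')=B(S)^{1/2}\,e^{-\|S-S'\|^2/2}\,B(S')^{1/2},$$

where $B$ is the in-plane Boltzmann factor. This operator is positive for every field. It commutes with the generator $Q$ of global phase rotations, which has integer spectrum. If $P_q$ is the weight of $Q=q$ in $\rho=\mathcal T^L/{\rm Tr}\,\mathcal T^L$, then

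$$Z(t)/Z(0)=\sum_qP_q\,e^{iqt}\le1 .\tag{5}$$

Thus no block contributes negatively to $F_c$.

Let $g$ be an auxiliary Gaussian noise with density proportional to $e^{-\|g\|^2/2}$. For a bounded measurable function $\Phi(X)$ define

$$\Psi(S)=\mathrm E_g\Phi(S+g),\qquad \mathcal V=\big\langle \mathrm E_g|\Phi(S+g)-\Psi(S)|^2\big\rangle .$$

**Lemma 2.** *If $S$ and $S'$ are adjacent layers, then $\langle|\Psi(S)-\Psi(S')|^2\rangle\le\mathcal V$.*

For linear $\Phi$ this is the infrared bound of Ref. [12] in one direction. In general it plays the role of the Bijl–Feynman bound [13] for discrete layers.

*Proof.* Put $D(S,X)=\Psi(S)-\Phi(X)$ and

$$\Pi(S,S')=e^{-\|S-S'\|^2/2}\;\mathrm E_g\big[D(S,S'+g)\,\overline{D(S',S+g)}\big].$$

Substitute $g=2Y-S-S'$. The parallelogram law gives $\frac12\|S-S'\|^2+\frac12\|g\|^2=\|S-Y\|^2+\|S'-Y\|^2$. Therefore

$$\Pi(S,S')\propto\int dY\,h_Y(S)\overline{h_Y(S')},\qquad h_Y(S)=e^{-\|S-Y\|^2}D(S,2Y-S).$$

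The joint density of the two layers is proportional to $e^{-\|S-S'\|^2/2}\mathcal M(S,S')$, where $\mathcal M=B^{1/2}\mathcal T^{L-1}B^{1/2}$ is a positive operator. Hence $\iint\mathcal M\,\Pi\ge0$.

Now write $d=\Psi(S)-\Psi(S')$, $\xi=\Phi(S+g)-\Psi(S)$ and $\xi'=\Phi(S'+g)-\Psi(S')$. The two factors $D$ equal $d-\xi'$ and $-d-\xi$, and $\mathrm E_g\xi=\mathrm E_g\xi'=0$. The inequality thus reads $\langle|d|^2\rangle\le\langle\mathrm E_g\,\xi'\bar\xi\rangle$. The right side is at most $\mathcal V$ by the Schwarz inequality. ∎

We call $\Phi$ a *collective phase* if $|\Phi|=1$ and a rotation of all the $X_i$ by an angle $\gamma$ multiplies $\Phi$ by $e^{i\gamma}$.

**Lemma 3.** *If a block has a collective phase with $\mathcal V\le1/(8L)$, it contributes at least $t^2/(2\pi^2)$ to $F_c(t)$ for $|t|\le\pi$.*

*Proof.* In an eigenbasis of $\mathcal T$, with eigenvalues $\mu_a\ge0$, the correlation of $\Psi$ between layers at distance $z$ is

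$$G(z)=\sum_{a,b}|\Psi_{ab}|^2\mu_a^z\mu_b^{L-z}\big/{\rm Tr}\,\mathcal T^L .$$

This is convex in $z$. We have $G(0)=1-\mathcal V$, and Lemma 2 gives $G(0)-G(1)\le\mathcal V/2$. So $G(L/2)\ge1-L\mathcal V\ge7/8$.

Multiplication by $\Psi$ has norm at most one and raises $Q$ by one. The Schwarz inequality in each sector gives

$$G(L/2)={\rm Tr}\,\rho^{1/2}\,\bar\Psi\,\rho^{1/2}\,\Psi\le\sum_q\sqrt{P_qP_{q+1}} .$$

Set $o_q=\min(P_q,P_{q+1})$. A second use of the Schwarz inequality gives

$$1-\sum_qo_q=\tfrac12\sum_q|P_q-P_{q+1}|\le\sqrt{1-(7/8)^2}<\tfrac12 .$$

In Eq. (5), combine a weight $o_q/2$ from the term $q$ with the same weight from the term $q+1$. The remaining weights are nonnegative, so

$$Z(t)/Z(0)\le1-[1-\cos(t/2)]\sum_qo_q\le1-t^2/(2\pi^2).\qquad∎$$

It remains to construct such a collective phase in every active block. We shall use chessboard estimates [14], in the following form. Let planes of sites divide the block into $\mathcal N$ cells. Suppose that $H$ is invariant under reflection in these planes and that no junction crosses them. For an event $E$ in one cell, let $\zeta(E)$ be the $\mathcal N$-th root of the probability that its reflected copies occur in all cells. Then, for events in distinct cells and in a single cell respectively,

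$${\rm Prob}\Big(\bigcap_kE_k\Big)\le\prod_k\zeta(E_k),\qquad \zeta\Big(\bigcup_kE_k\Big)\le\sum_k\zeta(E_k).\tag{6}$$

We consider first case (a), where both the $y$ and the $z$ reflections are available. The cell $(y,z)$ lies between rows $y,y+1$ and layers $z,z+1$, and $\mathcal N=L^2$. It contains two spins $s_j^0,s_j^1$ from each sheet $j$, one in each layer. Put

$$\Delta_j^\ell=s^\ell_{j-1}+s^\ell_j+s^\ell_{j+1},\qquad e_j=\tfrac18\big(|\Delta_j^0|^2+|\Delta_j^1|^2\big)+\tfrac14|s_j^0-s_j^1|^2 .$$

Where all couplings equal one, $H$ is the sum of the $e_j$ over all cells, up to a constant. The configurations of a cell with all $e_j=0$ are the images of $s_j^\ell=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$ under $O(2)$. We call them ground states, and we fix $\delta=1/50$.

**Lemma 4.** *There are absolute constants $R$ and $\eta$, and a function $\epsilon_0(T)$ that tends to zero with $T$, with the following property. For any $k$ distinct pairs (sheet, cell), with the sheets at least $R$ inside the strong slab, the probability that $e_j>\delta^2$ for all of them is at most $\epsilon_0^k$.*

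*Proof.* By Eq. (6) it suffices to show $\zeta(E)\le\epsilon_0^{|U|}$, where $E$ is the event that $e_j>\delta^2$ for all $j\in U$ in one cell. Let $W$ be the set of sheets within distance $R$ of $U$. Divide the circle into arcs of length at most $T$. Then $E$ is covered by at most $(C/T)^{2|W|}$ events, each of which specifies the arcs of the spins in $W$. Let $\tau$ be the configuration of arc centers for one of these events. For small $T$ it has $e_j\ge\delta^2/2$ on $U$.

We now lower the energy of $\tau$ in a maximal interval $I=[j_1,j_2]$ of $W$. Choose $a<b$ in $I$, and make three operations:

- keep the spins with $j\le a+1$;
- replace those with $a+1<j<b$ by the ground state closest to $\tau$ on the sheets $a,a+1$;
- apply to all spins of the block with $j\ge b$ the element of $O(2)$ that best matches the sheets $b,b+1$ to this ground state.

Only the terms $e_j$ with $a+1\le j\le b$ change. Since $\big||s_a^0+s_{a+1}^0|-1\big|\le|\Delta_a^0|$, the squared distance from a ground state on the sheets $a,a+1$ is at most $C(e_a+e_{a+1})$. The same holds at $b$. The new sum of the changed terms is therefore at most

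$$C_1\min(1,\;e_a+e_{a+1}+e_b+e_{b+1}),$$

with $C_1$ an absolute constant.

Let $\mathcal E=\sum_{j_1<j<j_2}e_j$. If $\mathcal E\ge2C_1$, take $a=j_1$ and $b=j_2-1$, which gains at least $\mathcal E/2$. Otherwise each of the two margins of width $R$ contains a pair of consecutive sheets with energy at most $6C_1/R$. Cutting at these pairs gains at least $\delta^2|U\cap I|/2-12C_1^2/R$. For $R\ge48C_1^2/\delta^2$, the gain is at least $\delta^2|U\cap I|/4$ in both cases.

With the true couplings the gain differs from this by at most $C\eta|I|$. As $|I|\le(2R+1)|U\cap I|$, at least half of it remains for small $\eta$.

Treat the intervals from left to right, which is possible because the block has free boundaries. Implement each replacement as a fixed rotation of the spin concerned, and repeat it in all cells by reflection. This map preserves the uniform measure. On the event that every cell shows the reflected pattern $\tau$, it lowers $H$ by at least $L^2(\delta^2|U|/8-CT|W|)$. The value of $\zeta$ for this pattern is thus at most $e^{C|W|-\delta^2|U|/8T}$. Summing over patterns proves the lemma with $\epsilon_0=(C/T)^{4R+2}e^{-\delta^2/8T}$. ∎

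To define the collective phase we use the coarse sites $(6a,2b,z)$, with $n$ consecutive values of $a$ in the middle of the strong slab. In each layer they form a rectangular grid $\Gamma$ of $N=nL/2$ sites. We omit the edges that close it in the $y$ direction.

For a configuration $X$, let $\theta_v=\arg X_v$, and let $\vartheta_e\in(-\pi,\pi)$ be the principal value of the difference of $\theta$ along an edge $e$. This is defined almost everywhere. The vorticity of a plaquette is $\omega={\rm curl}\,\vartheta/2\pi\in\{0,\pm1\}$. Real lifts $\phi_v\equiv\theta_v \pmod{2\pi}$ have differences $\vartheta_e+2\pi m_e$, where $m$ is any integer field with ${\rm curl}\,m=-\omega$.

Fix rationally independent weights $w_e\in[1,2]$, and choose the $m$ that minimizes $\sum_ew_e|m_e|$. It is unique. Indeed, two minimizers would have the same $|m_e|$ on every edge, and their average would be an admissible integer field of smaller cost. The lift is then fixed up to a global multiple of $2\pi$, so

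$$\Phi(X)=\exp\Big(\frac iN\sum_{v\in\Gamma}\phi_v\Big)$$

is a collective phase.

**Lemma 5.** *In case (a), if $K$ is large and $T\le1/K$, then $\mathcal V\le C/(nL)$ for large $L$.*

The counting below follows the analysis of minimum-weight decoding in Ref. [15].

*Proof.* Let $X=S+g$, and let $X'$ be obtained by drawing the noise again at one site $v$. The Efron–Stein inequality [16] states that

$$\mathcal V\le\tfrac12\sum_{v\in\Gamma}\mathrm E\,|\Phi(X)-\Phi(X')|^2,\tag{7}$$

where $\mathrm E$ includes the thermal average. Consider the coarse box $\Gamma\times\{0,\dots,n\}$, with $X$ or $X'$ in the bottom layer and the true spins above. Let $\omega,\omega'$ be the two vorticities in this box, and $m,m'$ the two minimizers in its bottom layer. Each vorticity has zero net flux out of every cube.

Call a coarse site $(6a,2b,z)$ *bad* if $e_j>\delta^2$ for some $6a\le j\le6a+5$ in one of the cells $(2b,z)$, $(2b+1,z)$. A bottom site is also bad if a noise vector drawn there is longer than $1/8$. Distinct sites involve distinct terms $e_j$. By Lemma 4, any $k$ given sites are all bad with probability at most $\epsilon^k$, where $\epsilon=12\epsilon_0+2e^{-1/(256T)}$.

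We have $s_{j+3}-s_j=\Delta_{j+2}-\Delta_{j+1}$. Thus the true spin at a site that is not bad differs from those at its three forward coarse neighbors by at most $4\sqrt8\,\delta<1/4$. On a plaquette without bad corners all four angle differences, noise included, are smaller than $\pi/2$. Every plaquette with nonzero vorticity therefore has a bad corner.

Mark the site $v$, the plaquettes where $\omega$ or $\omega'$ is nonzero, and the bottom edges where $m$ or $m'$ is nonzero. Two marked objects are adjacent if they belong to a common cube. Let $\mathcal C$ be the connected component of $v$. Suppose it has $s$ elements, of which $\nu$ are plaquettes.

If $\mathcal C$ contains a plaquette of the top layer, there is a chain of $n$ marked plaquettes starting from a bottom cube. A site is a corner of at most 12 plaquettes, so this has probability at most $CN(C\epsilon^{1/12})^n$.

Otherwise, restrict $\omega$ to $\mathcal C$, where it still has zero flux out of every cube. For each bottom edge $e$, sum this restriction over the vertical plaquettes above $e$. With the appropriate sign, the result is an integer field $m^*$ with the same curl as $m|_{\mathcal C}$ and with $\sum_e|m_e^*|\le\nu$. Replacing $m|_{\mathcal C}$ by $m^*$ cannot lower the cost, so $\sum_{\mathcal C}|m_e|\le2\nu$. The same holds for $m'$. Hence $s\le5\nu+1$, and for $s\ge2$ the component has at least $s/120$ bad corners.

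There are at most $C^s$ connected sets of size $s$ containing $v$, and at most $C^s$ choices of their bad corners. The probability of a component of size $s\ge2$ that misses the top is thus at most $\epsilon_1^s$, where $\epsilon_1=C\epsilon^{1/120}$. Take $K$ so large that $\epsilon_1^{\lambda/10}\le e^{-5}$. Outside an event of probability $CNL^{-5}$, the component misses the top and has $s<n/10$.

In that case $m=m'$ off $\mathcal C$. To see this, note that their restrictions to the complement of $\mathcal C$ have the same curl, because $\omega$ and $\omega'$ differ only on plaquettes containing $v$. These restrictions can be exchanged, so they have the same cost, and uniqueness makes them equal.

The complement in $\Gamma$ of the square of radius $s$ around $v$ is connected, and the two lifts have the same differences on it. We may therefore choose them equal there. Inside the square they differ by at most $2\pi\sum_{\mathcal C}(|m_e|+|m_e'|)+4\pi\le Cs$. It follows that $|\Phi(X)-\Phi(X')|\le Cs^3/N$. Equation (7) now gives

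$$\mathcal V\le\frac CN\Big(1+\sum_{s\ge2}s^6\epsilon_1^s\Big)+CN^2L^{-5}\le\frac C{nL}.\qquad∎$$

In case (b) only the $z$ reflections are available, but the geometry is simpler. The strong in-plane junctions form a zigzag ring of sites $v_y$ in the sheets $j$ and $j+1$, with one pendant site attached to each $v_y$. The vertical junctions at the $v_y$ are also strong. All other junctions of the block are weak. On any open piece of the ring, with its pendants, we can gauge $A$ to zero.

**Lemma 6.** *In case (b), if $K$ is large and $KJ_0\le T\le1/K$, then for large $L$ every active block has a collective phase with $\mathcal V\le C/(nL)$.*

*Proof.* We first show that the gauge-invariant phase difference on a given bond of the ring exceeds $\pi/4$ with probability at most $L^{-4}$. Use Eq. (6) with pairs of adjacent layers as cells, so that $\mathcal N=L$. Take a window of $2R+1$ ring sites around the bond, with their pendants, for a large constant $R$. Specify their spins by arcs of length at most $T/n$.

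Measure the energy $\sum J(1-\cos)$ of the strong junctions of the window per cell, in units of $n$. In-plane junctions have weight $1/2$, since they belong to two cells. The given bond contributes at least $1/10$.

Choose ring sites $a$ and $b$ on opposite sides of the bond. Between them, in both layers, replace the ring and pendant angles by the linear interpolation of the lower-layer angles at $a$ and $b$ along the shorter arc. The new energy of the affected strong junctions is at most $C/(b-a)$ plus $C$ times the vertical energies at $a$ and $b$. In particular it is bounded by a constant.

If the energy of the window exceeds a sufficiently large constant $C_2$, take $a$ and $b$ at its ends, which gains at least 1. Otherwise choose them at distance at least $R/2$ from the center, with vertical energies at most $2C_2/R$. This gains at least $1/10-C/R\ge1/20$.

The weak junctions and the widths of the arcs change the energy per cell by at most $CT$ in the original units. As in Lemma 4, the probability is at most $(Cn/T)^Ce^{-n/20T}$, which is below $L^{-4}$ for large $K$.

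Now open the ring, gauge $A$ to zero along it, and lift the angles of $X$ along it using principal values. Let $\Phi=\exp(iL^{-1}\sum_y\phi_{v_y})$. A noise vector on the ring is longer than $1/8$ with probability at most $e^{-n/128T}\le L^{-4}$. Outside an event of probability $CL^{-3}$, all phase differences are thus at most $\pi/4$ and all noise vectors are at most $1/8$ long.

In that case, replacing $g_v$ by $g_v'$ changes only $\phi_v$, and by at most $C(|g_v|+|g_v'|)$. Since $\mathrm E|g_v|^2\le2T/n$, the Efron–Stein inequality gives $\mathcal V\le CT/(nL)+CL^{-2}$. ∎

Because $n\to\infty$, Lemmas 5 and 6 give $\mathcal V\le1/(8L)$ for large $L$. By Lemma 3 each active block contributes at least $t^2/(2\pi^2)$ to $F_c(t)$, and by Eq. (5) the other blocks contribute nonnegatively. Equation (4) and Lemma 1 then give Eq. (3), which completes the proof of the theorem.

The proof shows why the interval need not close. Ref. [2] attributes $T_p$ to the percolation of vortex lines, which occurs at a temperature decreasing as the inverse logarithm of the thickness. With twin planes, however, a larger sample contains thicker strong slabs. The probability that a vortex crosses one of them falls exponentially with its thickness, and a thickness of order $\ln L$ outweighs the number of places where this could happen. These slabs act in parallel for a current along the field. The weak slabs act in series for a current across the twins.

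Several parts of the scenario of Ref. [2] remain unproved. We have treated equilibrium coherence, not resistivities, and only strong twin disorder, so our result does not decide the case of the moderate disorder simulated there. Equation (3) falls short, by the factor $L^{-\kappa}$, of a nonzero helicity modulus in the limit. We have not shown that $T_i>0$, or that the transitions are continuous. The removal of latent heat by disorder that varies in one or two directions is the separate subject of Ref. [17]. For bounded couplings, Lemma 4 needs the mirror symmetry of $f=1/2$. In case (b) we expect $T_p=\infty$, as predicted for unbounded disorder at zero field [6].

In summary, we have proved that strong random twin planes separate the loss of coherence along the field from the loss of coherence across the twins in a frustrated three dimensional array of arbitrarily large size. At $f=1/2$, with bounded critical currents, this gives $T_i<T_p<\infty$. With an exponential tail of critical currents the intermediate regime exists at every field.

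---

[1] D. López, E. F. Righi, G. Nieva, and F. de la Cruz, Phys. Rev. Lett. **76**, 4034 (1996).

[2] E. A. Jagla and C. A. Balseiro, Phys. Rev. Lett. **77**, 1588 (1996).

[3] D. López, G. Nieva, and F. de la Cruz, Phys. Rev. B **50**, 7219 (1994).

[4] A. K. Nguyen and A. Sudbø, arXiv:cond-mat/9712264; P. Olsson and S. Teitel, arXiv:cond-mat/9810169.

[5] A. Petković and T. Nattermann, arXiv:0805.2103; A. Petković, T. Emig, and T. Nattermann, arXiv:0903.5530.

[6] P. Mohan, P. M. Goldbart, R. Narayanan, J. Toner, and T. Vojta, arXiv:1003.5201; D. Pekker, G. Refael, and E. Demler, arXiv:1003.4723.

[7] F. Hrahsheh and T. Vojta, arXiv:1204.3545.

[8] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981). For disordered unfrustrated models see P. Dario, D. van Engelenburg, and C. Garban, arXiv:2604.24743.

[9] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[10] V. T. Ngo and H. T. Diep, arXiv:0711.0296.

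[11] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Sec. 8.2.

[12] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[13] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[14] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978). Both inequalities in Eq. (6) are proved in M. Biskup, arXiv:math-ph/0610025, Sec. 5.

[15] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[16] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986).

[17] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman, and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).
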